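# A short proof of the Cha–Kim theorem on iterated satellite operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $P$ be a winding number zero pattern whose axis has nonzero Blanchfield self-pairing. Cha and Kim proved that every graded quotient of the $P$-filtration of the knot concordance group has infinite rank. We give a short proof using one 4-manifold, one intersection number and a dimension count. It needs no amenable signature theorem, solvable filtration or higher-order Blanchfield form. It also gives an explicit infinite independent family whose companions are multiples of a single knot.

## 1. Introduction

Let $\mathcal C$ be the topological knot concordance group and $U$ the unknot. A pattern $P\subset S^1\times D^2$ defines a map $P\colon\mathcal C\to\mathcal C$. If $P$ has winding number zero, its axis $\eta=\{*\}\times\partial D^2$ represents an element of the Alexander module of $P(U)$. Write $B\ell$ for the Blanchfield form on that module, and $\langle S\rangle$ for the subgroup generated by $S$.

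**Theorem 1** (Cha–Kim [CK, Theorem A]). *If $P$ has winding number zero and $B\ell(\eta,\eta)\neq0$, then $\langle P^n(\mathcal C)\rangle/\langle P^{n+1}(\mathcal C)\rangle$ has infinite rank for every $n\ge0$. The same holds in the smooth category.*

### Previous work

Theorem 1 answers a question of Hedden and Pinzón-Caicedo [HP] for these patterns. Earlier results on iterates assumed that $P(U)$ is slice. Cochran, Harvey and Leidy found elements of infinite order [CHL1], and obtained infinite rank for robust doubling operators [CHL2]. The general slice case is implicit in [Cha].

The proof in [CK] is the only proof of the full theorem that I know. For each $m$ it produces $m$ independent knots, which depend on $m$. The authors note that it does not directly give an infinite independent family, even in $\mathcal C$.

### What is new

We prove a sharper statement. Fix $P$ as in Theorem 1 and $n\ge1$. We use the following notation.

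- $\Delta$ is the Alexander polynomial of $P(U)$, $\Lambda=\mathbb Q[t^{\pm1}]$, and $d=\dim_{\mathbb Q}\Lambda/(\Delta)$. The hypothesis forces $d\geq 1$.
- $C>0$ is a Cheeger–Gromov bound for zero surgery on $P^n(U)$; see (F3) below.
- $\rho_0(J)$ is the average over the circle of the Levine–Tristram signature of a knot $J$.
- $\mathcal D\subset\mathcal C$ is the subgroup generated by the differences $P^{n+1}(L)-P^{n+1}(U)$, for all knots $L$.

**Theorem 2.** *Let $J_1,J_2,\dots$ be knots such that the numbers $r_i=|\rho_0(J_i)|$ satisfy*
$$r_1\ge 10\,C,\qquad r_{i+1}\ge 30\,d\,r_i .$$
*Then the knots $P^n(J_i)$ are linearly independent in $\mathcal C/\mathcal D$, and hence in $\mathcal C$.*

Since $\rho_0$ is additive, the $J_i$ can be multiples of any one knot $J$ with $\rho_0(J)\ne0$, such as the trefoil. Thus $P^n$ is *rank-expanding*: it maps a cyclic subgroup to a set of infinite rank. This confirms [HP, Conjecture 4] for these operators. It also recovers [CK, Theorem B], that $P^n$ is not a homomorphism. Rank expansion was known for certain patterns, smoothly by [DHMS] and topologically by [Liv], using double branched covers. To my knowledge Theorem 2 is new.

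The proof replaces the main tools of [CK] as follows.

| In [CK] | Here |
|---|---|
| Integral solvability, and a tower of 4-manifolds whose fundamental groups must be compared | One 4-manifold, built from crossing changes (§3) |
| Higher-order and mod $p$ Blanchfield forms, their change-of-coefficients theorem, and Lagrangian and Blanchfield bordisms | One intersection number (§4) |
| The amenable signature theorem, Strebel's class $D(\mathbb Z_p)$, and knots with prescribed signature functions | A dimension count over $\mathbb Q$ (§5) |

Beyond classical topology we quote only four standard facts, (F1)–(F4). The proof in [CK] also relies on all four, and none of them concerns concordance or the Blanchfield form. We use no result of [CK].

The general method of $\rho$-invariants is due to Cochran, Orr and Teichner [COT1, COT2], and the use of the Cheeger–Gromov bound to [CT]. The idea of following the axes down a derived series comes from [CHL1]. Killing the axis of one summand is used to obstruct homomorphisms in [CK, §5] and, with Casson–Gordon invariants, in [Mil]. The main new point is that the axes of equally oriented summands remain *linearly independent over $\mathbb Q$*, because a sum of nonzero squares is nonzero. So killing a few axes can kill only a few others.

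### Theorem 2 implies Theorem 1

Let $n\ge1$. The group $\langle P^{n+1}(\mathcal C)\rangle/\mathcal D$ is cyclic, generated by $P^{n+1}(U)$. It therefore meets the free abelian group spanned by the $P^n(J_i)$ in a cyclic subgroup. If that subgroup is nonzero, discard one $P^n(J_i)$ that occurs in its generator. The remaining knots are linearly independent in $\langle P^n(\mathcal C)\rangle/\langle P^{n+1}(\mathcal C)\rangle$.

Let $n=0$. Since $P$ bounds a surface in the solid torus, all the knots $P(K)$ share a Seifert form. So $\langle P(\mathcal C)\rangle$ has cyclic image in the algebraic concordance group, which is a quotient of $\mathcal C$ of infinite rank [Lev].

Finally, each smooth graded quotient surjects onto the topological one. ∎

## 2. Preliminaries

Write $X(K)$ for the exterior of a knot $K$ and $M(K)$ for its zero surgery. Manifolds are oriented, and 4-manifolds are topological. The derived series of a group $G$ is written $G^{(j)}$.

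### Standard facts

A group $\Gamma$ is *PTFA* if it has a finite normal series with torsion-free abelian quotients. For a closed 3-manifold $M$ and $\phi\colon\pi_1M\to\Gamma$, let $\rho(M,\phi)\in\mathbb R$ be the von Neumann $\rho$-invariant. It changes sign with the orientation. For disconnected $M$ it is the sum over the components. In the following, $\Gamma$ is PTFA.

**(F1)** [COT1, Propositions 2.5, 2.9, 2.11] The ring $\mathbb Q\Gamma$ is an Ore domain, so it embeds in a skew field of fractions $\mathcal K$ that is flat over it. If $Z$ is a compact connected manifold with $b_1(Z)=1$ and $\pi_1Z\to\Gamma$ is nontrivial, then $H_0(Z;\mathcal K)=H_1(Z;\mathcal K)=0$.

**(F2)** [COT1, §5; COT2, §2] For a compact 4-manifold $W$ and $\phi\colon\pi_1W\to\Gamma$,
$$\rho(\partial W,\phi)=\sigma^{(2)}_\Gamma(W)-\sigma(W).$$
If the intersection form on $H_2(W;\mathcal K)$ has a diagonal matrix with entries $\pm1$, then the $L^2$-signature $\sigma^{(2)}_\Gamma(W)$ is the sum of those entries.

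**(F3)** [CG] For each closed 3-manifold $M$ there is a constant $C$ such that $|\rho(M,\phi)|\le C$ for all $\Gamma$ and $\phi$.

**(F4)** [COT2, Propositions 3.2, 5.1; CHL1, Lemma 2.3] Let $Q$ be a pattern and $J$ a knot. Suppose $\phi\colon\pi_1M(Q(J))\to\Gamma$ has abelian image on $\pi_1X(J)$. Then, for some $\phi'$,
$$\rho(M(Q(J)),\phi)=\rho(M(Q(U)),\phi')+\delta\,\rho_0(J),$$
where $\delta=0$ if $\phi$ kills the meridian of $J$, and $\delta=1$ otherwise.

### Intersection numbers

For rational chains $u,v$ of complementary dimensions in a regular $\Gamma$-cover of a manifold, put
$$\langle u,v\rangle=\sum_{g\in\Gamma}(u\cdot gv)\,g\in\mathbb Q\Gamma .$$
This is defined when each chain misses all translates of the boundary of the other. It is $\mathbb Q\Gamma$-linear in $u$ and conjugate-linear in $v$. Intersection numbers are defined homologically in topological manifolds [Dol, VIII.13]. A reader who prefers transversality may delete an interior point of our 4-manifold and smooth the rest [FQ, §8.2].

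### The hypotheses on $P$

We have $X(P(K))=X_P\cup X(K)$, where $X_P$ is the exterior of $P$ in the solid torus. The meridian of $K$ is identified with $\eta$, and we call this curve the *axis* of $X(P(K))$. It normally generates $\pi_1X(K)$, and it is null-homologous in $X(P(K))$. Hence
$$\pi_1X(K)\ \text{ maps into }\ \pi_1X(P(K))^{(1)}. \tag{1}$$

Take two disjoint parallel copies of the axis in the interior of $X_P$. Let $x,x'$ be parallel lifts of them to the infinite cyclic cover of $X(P(K))$. We claim that there is a 2-chain $y$ in this cover with
$$\partial y=\Delta x,\qquad \langle y,x'\rangle=f,\qquad f\notin\Delta\Lambda. \tag{2}$$

For $K=U$, choose an integral chain $y$ with $\partial y=\Delta x$. By definition $f/\Delta$ represents $B\ell(\eta,\eta)$, so $\Delta$ does not divide $f$ in $\mathbb Z[t^{\pm1}]$. Since $\Delta(1)=\pm1$, Gauss's lemma gives the same conclusion in $\Lambda$.

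We may assume that this $y$ meets the lifts of the solid torus $X(U)$ in meridian discs, which are Seifert surfaces for $U$. For general $K$, replace these discs by Seifert surfaces for $K$ in the corresponding lifts of $X(K)$. This changes neither $\partial y$ nor $\langle y,x'\rangle$, and proves (2).

## 3. The 4-manifold

Call a normal subgroup $N$ of a group $\pi$ *admissible* if $\pi^{(n+1)}\subset N\subset\pi^{(1)}$ and $\Gamma=\pi/N$ is PTFA. When $\pi=\pi_1W$, we write $\phi\colon\pi\to\Gamma$ for the quotient map and $\widetilde W$ for the corresponding cover.

**Lemma 3.** *Suppose $K=K_1\#\cdots\#K_m$ represents an element of $\mathcal D$, with $m\geq1$. There is a compact connected 4-manifold $W$ with $\partial W=\bigsqcup_s M(K_s)$ such that $H_1(W)\cong\mathbb Z$ and the meridians of the $K_s$ all represent the same generator. Moreover, for every admissible $N\subset\pi=\pi_1W$:*

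*(a) there are $e_1,\dots,e_q\in H_2(\widetilde W;\mathbb Q)$ with $\langle e_\alpha,e_\beta\rangle=\pm\delta_{\alpha\beta}$ that form a basis of $H_2(W;\mathcal K)$;*

*(b) $\rho(\partial W,\phi)=0$.*

*Proof.* The knot $K$ is concordant to some $K'=\#_j\,\epsilon_jP^{n+1}(L_j)$ with $\epsilon_j=\pm1$ and $\sum\epsilon_j=0$. The knot $K''=\#_j\,\epsilon_jP^{n+1}(U)$ is then slice. Form $W$ by stacking four pieces.

1. The standard cobordism from $\bigsqcup M(K_s)$ to $M(K)$ [COT2, §4]. It has $m-1$ one-handles, and $m-1$ two-handles that equate the meridians.
2. The homology cobordism from $M(K)$ to $M(K')$ given by zero surgery along the concordance.
3. A cobordism from $M(K')$ to $M(K'')$, obtained by unknotting each $L_j$ by crossing changes. These are $\pm1$-surgeries on an unlink whose components are null-homologous in $X(L_j)\subset M(K')$. The surgeries turn $X(L_j)$ into $X(U)$, preserving meridian and longitude. Attach the corresponding two-handles, $q$ in total, to $M(K')\times I$.
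4. The exterior of a slice disc for $K''$.

Each piece has $H_1\cong\mathbb Z$, generated by the meridian of any of its boundary components. This gives the claim about $H_1(W)$. Pieces 1, 2 and 4 have Euler characteristic zero. They also have signature zero, since their second homology comes from the boundary. So $\chi(W)=q$, and $\sigma(W)$ is the signature of piece 3.

Cap off the core of each handle of piece 3 with a surface in $X(L_j)$. The resulting $q$ classes, together with $H_2(M(K'))$, generate the second homology of that piece. Their intersection matrix $D$ is the linking matrix, which is diagonal with entries $\pm1$. Thus $\sigma(W)=\operatorname{tr}D$.

These classes lie in the disjoint submanifolds $Z_j=(X(L_j)\times I)\cup(\text{its handles})$. By (1), applied $n+1$ times, $\pi_1Z_j$ maps into $\pi^{(n+1)}\subset N$. So $\widetilde W\to W$ is trivial over each $Z_j$. The classes therefore lift to $e_1,\dots,e_q\in H_2(\widetilde W;\mathbb Q)$ with equivariant intersection matrix $D$. In particular the $e_\alpha$ are independent over $\mathcal K$.

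Since $N\subset\pi^{(1)}$, the map $\phi$ is nontrivial on every boundary component. By (F1), the groups $H_0(W;\mathcal K)$, $H_1(W;\mathcal K)$ and $H_0(\partial W;\mathcal K)$ vanish. Hence $H_i(W,\partial W;\mathcal K)=0$ for $i\le1$, and by duality $H_i(W;\mathcal K)=0$ for $i\ge3$. Therefore $\dim H_2(W;\mathcal K)=\chi(W)=q$, which proves (a). Now (F2) gives $\rho(\partial W,\phi)=\operatorname{tr}D-\operatorname{tr}D=0$. ∎

## 4. The axes survive

The next proof is the classical argument that a curve which bounds in a slice disc exterior has zero self-linking. We carry it out directly in $\widetilde W$.

**Lemma 4.** *Let $W$ be as in Lemma 3, let $N$ be admissible, and let $1\ne t\in\Gamma$. Let $Y_1,\dots,Y_p\subset\partial W$ be disjoint copies of $X(P(L))$, for some knot $L$, whose embeddings all preserve or all reverse orientation. Suppose that, for some choice of base paths, $\phi$ maps each $\pi_1Y_s$ into $\langle t\rangle$ and sends its meridian to $t$. Then the axes of $Y_1,\dots,Y_p$ are linearly independent over $\mathbb Q$ in $H_1(N;\mathbb Q)=H_1(\widetilde W;\mathbb Q)$.*

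*Proof.* As $\Gamma$ is torsion-free, we may regard $\Lambda=\mathbb Q[t^{\pm1}]$ as a subring of $\mathbb Q\Gamma$. The base path of $Y_s$ selects a component $\widetilde Y_s$ of its preimage in $\partial\widetilde W$. This component has stabilizer $\langle t\rangle$ and is the infinite cyclic cover of $Y_s$. Choose $x_s,x_s',y_s$ in $\widetilde Y_s$ as in (2), with $x_s$ representing the axis.

Suppose that $x=\sum\lambda_sx_s$ bounds in $\widetilde W$, where the $\lambda_s\in\mathbb Q$ are not all zero. Put $x'=\sum\lambda_sx'_s$ and $y=\sum\lambda_sy_s$. Then $\partial y=\Delta x$. A translate $g\widetilde Y_{s'}$ misses $\widetilde Y_s$ unless $s'=s$ and $g\in\langle t\rangle$. Since the orientations agree, in $\partial\widetilde W$ we get
$$\langle y,x'\rangle=\pm\Big(\sum\lambda_s^2\Big)f. \tag{3}$$

Take an equivariant collar $\partial\widetilde W\times[0,2]$, with the boundary at level $0$. Place $x$ and $y$ at level $1$, and choose a 2-chain $c$ with $\partial c=x$ that avoids the levels below $1$. Leave $x'$ at level $0$. It is homologous to $x$, so it bounds a 2-chain $c'$ that meets the collar in $x'\times[0,2]$.

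Represent the $e_\alpha$ by cycles outside the collar. Since $\langle e_\alpha,e_\beta\rangle=\pm\delta_{\alpha\beta}$, we can add a $\mathbb Q\Gamma$-combination of them to $c'$ so that $\langle e_\alpha,c'\rangle=0$ for all $\alpha$. Consider the linear map
$$\langle\,\cdot\,,c'\rangle\colon H_2(\widetilde W;\mathbb Q)\to\mathbb Q\Gamma\subset\mathcal K .$$
Its extension to $H_2(W;\mathcal K)$ vanishes on a basis, so the map is zero.

Apply it to the cycle $\Delta c-y$. The chains $c$ and $y$ miss level $0$. The translates of $c'$ miss their boundaries, because $x$ and $x'$ cover disjoint curves. So the two terms can be paired with $c'$ separately:
$$0=\langle\Delta c-y,\,c'\rangle=\Delta\,\langle c,c'\rangle\pm\langle y,x'\rangle .$$
By (3), and since $\sum\lambda_s^2\neq0$, we obtain $f=\Delta u$ for some $u\in\mathbb Q\Gamma$. Terms of $u$ outside $\langle t\rangle$ contribute only terms outside $\langle t\rangle$ to $\Delta u$. Discarding them gives $f\in\Delta\Lambda$, contrary to (2). ∎

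## 5. Proof of Theorem 2

Suppose that a nontrivial finite combination $\sum a_iP^n(J_i)$ lies in $\mathcal D$. Lemma 3 gives a manifold $W$ whose boundary consists, for each $i$, of $|a_i|$ copies of $\operatorname{sign}(a_i)\,M(P^n(J_i))$. We say that these components have *index* $i$. Put $\pi=\pi_1W$.

A component of index $i$ contains nested knot exteriors
$$X_0\supset X_1\supset\dots\supset X_n,\qquad X_j=X(P^{n-j}(J_i)).$$
Base them all at one point of $X_n$, joined by a path to the base point of $W$. Let $G_j\subset\pi$ be the image of $\pi_1X_j$, and let $\mu_j\in G_j$ be a meridian. For $j<n$, the element $\mu_{j+1}$ is the axis of $X_j$, and (1) gives $G_{j+1}\subset[G_j,G_j]$.

**Step 1: choose an index.** Choose $k$ to maximize $(3d)^k|a_k|$. Then $a_k\ne0$, and $|a_i|\le(3d)^{k-i}|a_k|$ for all $i$. Also $r_i\le(30d)^{i-k}r_k$ for $i<k$. Summing geometric series gives
$$\sum_{i>k}|a_i|\le\frac{|a_k|}{2d},\qquad\qquad \sum_{i<k}|a_i|\,r_i\le\frac{|a_k|\,r_k}{9}. \tag{4}$$

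**Step 2: kill the axes of larger index.** Put $N_0=\pi$ and $N_1=\pi^{(1)}$, so that $\pi/N_1\cong\mathbb Z$. Let $B\subset H_1(N_1;\mathbb Q)$ be the $\Lambda$-submodule generated by the classes $\mu_1$ of all components of index greater than $k$. Call a component *dead* if its class $\mu_1$ lies in $B$, and *alive* otherwise.

Every component of index greater than $k$ is dead. Each generator of $B$ is annihilated by $\Delta$, by (2). So (4) gives
$$\dim_{\mathbb Q}B\le d\sum_{i>k}|a_i|\le\tfrac12|a_k| .$$
Apply Lemma 4, with $N=N_1$, to the exteriors $X_0$ of the $|a_k|$ components of index $k$. Their classes $\mu_1$ are linearly independent, so at most $\dim B$ of them lie in $B$. Hence *at least half of the components of index $k$ are alive.*

**Step 3: follow the meridians.** Define
$$N_2=\ker\big(N_1\to H_1(N_1;\mathbb Q)/B\big),\qquad N_{j+1}=\ker\big(N_j\to H_1(N_j;\mathbb Q)\big)\quad(j\ge2).$$
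These subgroups are normal in $\pi$, because $B$ is a submodule. Every $N_j/N_{j+1}$ is torsion-free abelian. So $\pi^{(j)}\subset N_j$, and $N_1,\dots,N_{n+1}$ are admissible.

For any component, $G_j\subset\pi^{(j)}\subset N_j$. The image of $G_j$ in $\pi/N_{j+1}$ is thus abelian, and so it is generated by $\mu_j$. We claim that
$$\mu_n\notin N_{n+1}\iff\text{the component is alive.} \tag{5}$$

If the component is dead, then $\mu_1\in N_2$, so $G_1\subset N_2$. Taking commutator subgroups $n-1$ times gives $G_n\subset N_{n+1}$.

If it is alive, then $\mu_1\notin N_2$. Suppose $\mu_j\notin N_{j+1}$, where $1\le j<n$. Apply Lemma 4 to the single exterior $X_j$, with $N=N_{j+1}$ and $t$ the image of $\mu_j$. It shows that the axis $\mu_{j+1}$ is nonzero in $H_1(N_{j+1};\mathbb Q)$, that is, $\mu_{j+1}\notin N_{j+2}$. Induction proves (5).

**Step 4: add up the $\rho$-invariants.** Let $\phi\colon\pi\to\pi/N_{n+1}$ be the quotient map. It has abelian image on each $G_n$, so (F4) applies with $Q=P^n$. By (5) and (F3), up to an error of at most $C$, the $\rho$-invariant of a component of index $i$ is $\operatorname{sign}(a_i)\rho_0(J_i)$ if it is alive, and $0$ if it is dead.

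By Lemma 3(b), these $\rho$-invariants sum to zero. The main terms of index $k$ that are nonzero are all equal, and there are at least $|a_k|/2$ of them. The main terms of larger index vanish. Therefore
$$\tfrac12|a_k|\,r_k\;\le\;\sum_{i<k}|a_i|\,(r_i+C)+C\sum_{i\ge k}|a_i| .$$
We have $C\le r_i/10$ for every $i$. By (4), the right side is at most
$$\Big(\frac{11}{10}\cdot\frac19+\frac1{10}\cdot\frac32\Big)|a_k|\,r_k<\tfrac13|a_k|\,r_k .$$
This is a contradiction, and Theorem 2 follows. ∎
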